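# A short proof of uniform-in-time propagation of chaos for one-dimensional log and Riesz gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of Guillin, Le Bris and Monmarché on particles with singular repulsion on the line. We compare the noisy system with a finer system that has no noise. The smallest gap of a noiseless system satisfies an elementary differential inequality, and this one bound gives the existence of the limit, the rate of convergence and the limit equation. The proof also improves the rate in squared Wasserstein distance from $N^{-(2-\alpha)/\alpha}$ to $N^{-(2-\alpha)}$.

## 1. The theorem

Fix $\alpha\ge1$. Put $g(r)=r/|r|^{\alpha+1}$ for $r\neq0$, and $g(0)=0$. On $\mathcal O_N=\{x\in\mathbb R^N:x_1<\dots<x_N\}$ define the force
$$F_i(x)=\frac1N\sum_{j=1}^N g(x_i-x_j).$$
We study the system
$$dX^i_t=\sqrt{2\sigma}\,dB^i_t-U'(X^i_t)\,dt+F_i(X_t)\,dt,\qquad 1\le i\le N. \tag{1}$$
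The $B^i$ are independent Brownian motions, $X_0\in\mathcal O_N$ is independent of them, and $\sigma=\sigma_N\ge0$. **When $\alpha=1$ we assume $\sigma\le1/N$** (but see Remark 1). Write $\mu^N_t=\frac1N\sum_i\delta_{X^i_t}$, and let $W_2$ be the quadratic Wasserstein distance.

**Theorem.**

**(A)** *If $U\in C^2(\mathbb R)$ and $U''$ is bounded, then (1) has a unique strong solution. Almost surely it stays in $\mathcal O_N$ for all time.*

*In (B) and (C), let $U(x)=\lambda x^2/2$ with $\lambda>0$.*

**(B)** *Any two solutions $X,Y$ of (1) satisfy, for all $t\ge0$,*
$$W_2(\operatorname{Law}X_t,\operatorname{Law}Y_t)\le e^{-\lambda t}\,W_2(\operatorname{Law}X_0,\operatorname{Law}Y_0).$$

**(C)** *Let $1\le\alpha<2$ and $\rho_0\in\mathcal P_2(\mathbb R)$. There is a deterministic curve $\rho\in C(\mathbb R_+,\mathcal P_2(\mathbb R))$, starting at $\rho_0$ and depending only on $\rho_0,\alpha,\lambda$, such that for every $N\ge1$, every solution of (1) and every $t\ge0$,*
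$$\mathbb E\,W_2^2(\mu^N_t,\rho_t)\le e^{-2\lambda t}\,\mathbb E\,W_2^2(\mu^N_0,\rho_0)+\frac{C_1}{N^{2-\alpha}}+\frac{\sigma}{\lambda},\qquad C_1=\frac{\lambda^{-2/(\alpha+1)}}{(2-\alpha)(3-\alpha)}. \tag{2}$$
*Moreover, for every $f\in C^2(\mathbb R)$ with $f''$ bounded and every $t\ge0$,*
$$\int f\,d\rho_t=\int f\,d\rho_0-\int_0^t\!\!\int f'U'\,d\rho_s\,ds+\frac12\int_0^t\!\!\iint_{x\ne y}\frac{(f'(x)-f'(y))(x-y)}{|x-y|^{\alpha+1}}\,\rho_s(dx)\rho_s(dy)\,ds, \tag{3}$$
*and all these integrals converge absolutely.*

Since $N^{-(2-\alpha)}\le N^{-(2-\alpha)/\alpha}$, this contains all of Theorem 1 of [GLM]. In the notation used there, $C_0^N=\mathbb E\,W_2^2(\mu_0^N,\rho_0)$ and $C_2=1/\lambda$. As in [GLM], the constants $C_1$ and $C_2$ depend only on $\alpha$ and $\lambda$.

### Previous results

For $\alpha=1$, well-posedness and convergence without a rate go back to Rogers and Shi [RS] and to Cépa and Lépingle [CL], and (B) is due to Chafaï and Lehec [ChL]. Berman and Önnheim [BÖ] proved convergence for $\alpha<2$ using gradient flows, without a rate or uniformity in time. The modulated energy method [D, S, RoS] gives quantitative estimates in other distances, under regularity assumptions on the limit.

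Guillin, Le Bris and Monmarché [GLM] proved the theorem above with the rate $N^{-(2-\alpha)/\alpha}$ and a smaller class of test functions. To my knowledge, theirs is the only previous proof of the full statement, and their rate is the best previously known for $1<\alpha<2$ and arbitrary $\rho_0\in\mathcal P_2(\mathbb R)$.

### What is new

The new contribution is the proof of (C), together with the better exponent for $1<\alpha<2$. We keep the idea of [GLM] of using monotonicity to compare systems of different sizes and so obtain a Cauchy sequence. They compare two independent noisy systems. We take the second system to be **noiseless**, with a number of particles that is a **multiple of $N$**. The error term then involves only the noiseless system, where it can be bounded pointwise.

This removes the following steps of [GLM] (section numbers refer to the arXiv version):

- the second Lyapunov function and the weighted negative-moment estimates (§2.3);
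- the separate Cauchy estimates for $\alpha=1$ and $\alpha>1$, the optimized Young inequalities and the martingale maximal inequalities (§§3.1–3.2);
- the construction of a random limit and the proof that it is deterministic (§3.3);
- the additional moment estimate and the cutoff argument that identify the limit (§4).

The proofs of (A) and (B) are the usual energy and coupling arguments [RS, GLM], in condensed form. Estimating the force at the smallest gap, as in Lemma 1, is a known device for deterministic systems; see [FIM, MPP] for logarithmic interactions and [HSST] for hypersingular ones.

No result from these papers is used in the proof. We need only Itô calculus, local existence and uniqueness for locally Lipschitz SDEs, and the fact that $W_2$ on the line is the $L^2(0,1)$ distance between quantile functions.

## 2. Two facts about the force

Since $g$ is odd, for $x\in\mathcal O_N$ and $h\in\mathbb R^N$ we have
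$$F(x)\cdot h=\frac1N\sum_{j<i}g(x_i-x_j)(h_i-h_j). \tag{4}$$

The second fact is that the force opens the smallest gap.

**Lemma 1.** *Let $N\ge2$ and $x\in\mathcal O_N$, and let $\delta=x_{i+1}-x_i$ be a smallest gap of $x$. Then*
$$F_{i+1}(x)-F_i(x)\ge\frac2N\Big(\frac{N\delta}{2}\Big)^{-\alpha}.$$

*Proof.* For $0\le k<i$, particle $i-k$ is at distance $r\ge k\delta$ from $x_i$. Its contribution to $N(F_{i+1}-F_i)$ is
$$g(r+\delta)-g(r)\ge g((k+1)\delta)-g(k\delta).$$
This is an equality for $k=0$, and for $k\ge1$ it follows from the convexity of $g$ on $(0,\infty)$. Summed over $k$, the right side telescopes to $g(i\delta)$. By reflection, particles $i+1,\dots,N$ contribute at least $g((N-i)\delta)$. By convexity again, $g(i\delta)+g((N-i)\delta)\ge2g(N\delta/2)$. ∎

## 3. Proofs of (A) and (B)

**Proof of (A).** For $N=1$ the drift is Lipschitz, so let $N\ge2$. By conditioning we may take $X_0$ deterministic. The drift is locally Lipschitz on $\mathcal O_N$, so there is a unique strong solution up to the time $\tau$ at which it has left every compact subset of $\mathcal O_N$. We must show that $\tau=\infty$. In this proof, $c,C>0$ denote constants independent of $x$.

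Let $V(r)=r^{1-\alpha}/(\alpha-1)$ if $\alpha>1$, and $V(r)=-\log r$ if $\alpha=1$. Put
$$\Phi(x)=\frac1N\sum_{j<i}V(x_i-x_j),\qquad H(x)=\Phi(x)+|x|^2+K.$$
Then $\nabla\Phi=-F$ and $\Delta\Phi=\frac\alpha N\sum_{i\ne j}|x_i-x_j|^{-\alpha-1}$. Since $V(r)\ge-r$, we can choose the constant $K$ so that $H\ge1+|x|^2/2$. Since also $V(0+)=\infty$, the sublevel sets of $H$ are compact in $\mathcal O_N$.

With $b=(U'(x_i))_i$, the generator $L$ of (1) gives
$$LH=\Big[\sigma\Delta\Phi-|F|^2+F\cdot(b+2x)\Big]+2N\sigma-2b\cdot x.$$
The terms outside the bracket are at most $CH$. Let $\delta$ be the smallest gap of $x$. By (4) and the Lipschitz bound on $U'$, we have $F\cdot(b+2x)\le C\delta^{1-\alpha}$. The bracket is bounded above in both cases:

- If $\alpha>1$, Lemma 1 gives $|F|^2\ge c\delta^{-2\alpha}$. The bracket is then at most $C\delta^{-\alpha-1}-c\delta^{-2\alpha}+C\delta^{1-\alpha}$, which is bounded above because $2\alpha>\alpha+1>\alpha-1>0$.
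- If $\alpha=1$, the cross terms in $|F|^2$ cancel, because for distinct $p,q,r$,
$$\frac1{(p-q)(p-r)}+\frac1{(q-p)(q-r)}+\frac1{(r-p)(r-q)}=0.$$
Hence $|F|^2=\Delta\Phi/N\ge\sigma\Delta\Phi$, and the bracket is at most $C$.

Thus $LH\le CH$. Let $\tau_R$ be the first time at which $H(X_t)\ge R$. Itô's formula for $e^{-Ct}H(X_t)$, stopped at $\tau_R$, gives
$$\mathbb P(\tau\le t)\le\mathbb P(\tau_R\le t)\le e^{Ct}H(X_0)/R.$$
Let $R\to\infty$. ∎

**Proof of (B).** Since $g$ decreases on $(0,\infty)$, (4) gives $(F(x)-F(y))\cdot(x-y)\le0$ for $x,y\in\mathcal O_N$. Take any coupling of the initial laws, and drive $X$ and $Y$ by the same Brownian motions. Then
$$\frac d{dt}|X_t-Y_t|^2\le-2\lambda|X_t-Y_t|^2.$$
Integrate, take expectations, and minimize over the initial coupling. ∎

## 4. Proof of (C)

From now on $U(x)=\lambda x^2/2$ and $1\le\alpha<2$.

Identify $x\in\mathbb R^N$ with the step function on $(0,1]$ equal to $x_i$ on the *$N$-cell* $(\frac{i-1}N,\frac iN]$. For $x\in\mathcal O_N$, this is the quantile function of the empirical measure of $x$. Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(0,1)$, and set
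$$T=\{(u,v):0<v<u\le1\},\qquad Dh(u,v)=h(u)-h(v).$$
As a step function, $F(x)(u)=\int_0^1g(x(u)-x(v))\,dv$. So (4) takes a form that does not involve $N$:
$$\langle F(x),h\rangle=\iint_Tg(Dx)\,Dh\qquad(x\in\mathcal O_N,\ h\in L^2(0,1)). \tag{5}$$

By a *noiseless solution* we mean a solution of (1) with $\sigma=0$ and deterministic initial condition. It exists for all time by (A).

### Step 1. Noiseless particles spread out

Let
$$m(t)=\Big(\frac{1-e^{-(\alpha+1)\lambda t}}{\lambda}\Big)^{1/(\alpha+1)}.$$
Then $m(0)=0$ and $m'=m^{-\alpha}-\lambda m$ for $t>0$. Consequently
$$2\int_0^te^{2\lambda s}m(s)^{1-\alpha}\,ds=e^{2\lambda t}m(t)^2\le e^{2\lambda t}\lambda^{-2/(\alpha+1)}. \tag{6}$$

**Lemma 2.** *Let $y$ be a noiseless solution with $M$ particles, and let $t>0$ and $(u,v)\in T$. If $u$ and $v$ lie in different $M$-cells, then*
$$Dy_t(u,v)\ge m(t)(u-v). \tag{7}$$
*Consequently, on all of $T$,*
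$$0\le g(Dy_t)\,Dy_t\le m(t)^{1-\alpha}(u-v)^{1-\alpha}. \tag{8}$$

*Proof.* We may assume $M\ge2$. The smallest gap $\delta(t)$ of $y_t$ is a minimum of finitely many $C^1$ functions. It is therefore locally Lipschitz, and for almost every $t$ its derivative equals that of a gap attaining the minimum. By Lemma 1, $w=M\delta/2$ satisfies
$$w'\ge w^{-\alpha}-\lambda w\quad\text{a.e.}$$
Hence $e^{(\alpha+1)\lambda t}(w^{\alpha+1}-m^{\alpha+1})$ is nondecreasing. It is positive at $t=0$, so $w\ge m$.

If $u$ is in cell $i$ and $v$ is in cell $j<i$, then $u-v\le(i-j+1)/M\le2(i-j)/M$. Therefore $Dy_t(u,v)\ge(i-j)\delta(t)\ge w(t)(u-v)$, which proves (7). For such pairs (8) follows, because $g(r)r=r^{1-\alpha}$ is nonincreasing on $(0,\infty)$. For pairs in the same cell, $g(Dy_t)Dy_t=0$. ∎

### Step 2. Comparison with a finer noiseless system

**Lemma 3.** *Let $X$ solve (1) with $N$ particles. Let $y$ be a noiseless solution with $M$ particles, where $N$ divides $M$. Then for all $t\ge0$,*
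$$\mathbb E\|X_t-y_t\|^2\le e^{-2\lambda t}\,\mathbb E\|X_0-y_0\|^2+\frac{C_1}{N^{2-\alpha}}+\frac\sigma\lambda.$$

*Proof.* We may assume that the right side is finite. By (5),
$$\langle F(X_t)-F(y_t),X_t-y_t\rangle=\iint_T\big(g(DX_t)-g(Dy_t)\big)(DX_t-Dy_t).$$
If $u$ and $v$ lie in different $N$-cells, they also lie in different $M$-cells. Then $DX_t$ and $Dy_t$ are both positive, and the integrand is at most $0$. If $u$ and $v$ lie in the same $N$-cell, then $DX_t=0$ and the integrand equals $g(Dy_t)Dy_t$. So by (8), for $t>0$ the whole integral is at most
$$m(t)^{1-\alpha}\,N\int_0^{1/N}\!\!\int_0^u(u-v)^{1-\alpha}\,dv\,du=\kappa\,m(t)^{1-\alpha},\qquad\kappa=\frac{N^{\alpha-2}}{(2-\alpha)(3-\alpha)}.$$

Let $Z_t=\|X_t-y_t\|^2$. By Itô's formula, its drift is
$$-2\lambda Z_t+2\langle F(X_t)-F(y_t),X_t-y_t\rangle+2\sigma.$$
Hence
$$e^{2\lambda t}Z_t\le Z_0+2\int_0^te^{2\lambda s}\big(\kappa\,m(s)^{1-\alpha}+\sigma\big)\,ds+\mathcal M_t,$$
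where $\mathcal M$ is a continuous local martingale starting at $0$. Take expectations along a localizing sequence and use Fatou's lemma on the left. The result follows from (6). ∎

### Step 3. The limit and the rate

Let $q_0\in L^2(0,1)$ be the quantile function of $\rho_0$. Choose $y^n_0\in\mathcal O_{n!}$ with $y_0^n\to q_0$ in $L^2$. For example, take the averages of the strictly increasing function $q_0(u)+u/n$ over the $n!$-cells. Let $y^n$ be the noiseless solution starting at $y_0^n$.

For $k\ge n$, Lemma 3 with $\sigma=0$ gives
$$\sup_{t\ge0}\|y^n_t-y^k_t\|^2\le\|y^n_0-y^k_0\|^2+C_1(n!)^{\alpha-2}.$$
So $y^n_t$ converges in $L^2$, uniformly in $t$, to a continuous curve $q_t$ of nondecreasing functions. Let $\rho_t$ be the measure with quantile function $q_t$. Then $\rho\in C(\mathbb R_+,\mathcal P_2(\mathbb R))$, and
$$W_2(\mu^N_t,\rho_t)=\|X_t-q_t\|.$$
Every $N$ divides $n!$ for large $n$. Applying Lemma 3 to $X$ and $y^n$ and letting $n\to\infty$ proves (2).

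### Step 4. The limit equation

Fix $t>0$ and $f\in C^2(\mathbb R)$ with $f''$ bounded. The chain rule and (5) give
$$\int_0^1f(y^n_t)=\int_0^1f(y^n_0)-\lambda\int_0^t\langle y^n_s,f'(y^n_s)\rangle\,ds+\int_0^t\!\!\iint_Tg(Dy^n_s)\,D\big(f'(y^n_s)\big)\,ds. \tag{9}$$
Since $f'$ is Lipschitz, the maps $z\mapsto\int_0^1f(z)$ and $z\mapsto\langle z,f'(z)\rangle$ are Lipschitz on bounded subsets of $L^2$. So the first three terms of (9) converge to the first three terms of (3).

By (8), the last integrand is bounded in absolute value by
$$\|f''\|_\infty\,m(s)^{1-\alpha}(u-v)^{1-\alpha}.$$
This bound does not depend on $n$, and it is integrable on $(0,t)\times T$ by (6) and because $\alpha<2$.

Pass to a subsequence along which $y^n_s(u)\to q_s(u)$ for almost every $(s,u)\in(0,t)\times(0,1)$. Any two points $v<u$ lie in different $n!$-cells for large $n$, so (7) gives
$$Dq_s(u,v)\ge m(s)(u-v)>0\quad\text{for a.e. }(s,u,v).$$
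As $g$ is continuous on $(0,\infty)$, the integrands converge almost everywhere. By dominated convergence, the last term of (9) tends to the absolutely convergent integral
$$\int_0^t\!\!\iint_Tg(Dq_s)\,D\big(f'(q_s)\big)\,ds.$$
The integrand is symmetric in $u$ and $v$, and $q_s$ pushes Lebesgue measure forward to $\rho_s$. So this is the last term of (3), and the theorem is proved. ∎

**Remark 1.** The condition $\sigma\le1/N$ for $\alpha=1$ was used only in (A). The proofs of (B) and (C) apply unchanged to strong solutions that lie in $\mathcal O_N$ for almost every time, such as those constructed in [CL] for $\alpha=1$ and $\sigma>1/N$.

**Remark 2.** Take $\alpha=N=1$, $X_0=0$ and $\rho_0=\delta_0$. Using (3) with $f(x)=x$ and $f(x)=x^2$, the left side of (2) equals $(1-e^{-2\lambda t})\big(\frac1{2\lambda}+\frac\sigma\lambda\big)$. So in this case (2) becomes an equality as $t\to\infty$. We do not claim that the exponent $2-\alpha$ is optimal.
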